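\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ED}{\mathcal{E}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\SSYT}{\operatorname{SSYT}}
\newcommand{\RPP}{\operatorname{RPP}}

\title{Hook formulas for skew shapes via toggles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morales, Pak and Panova found two $q$-analogues of \emph{Naruse's hook-length
formula}, one for semistandard tableaux and one for reverse plane partitions of
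skew shape. We give a short bijective proof of both, for all skew shapes. The
proof removes one corner of the outer shape and reflects the entries on its
diagonal. It starts from the definitions, and uses no determinants, symmetric
function identities or insertion algorithms.
\end{abstract}

\maketitle

%----------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%----------------------------------------------------------------

\subsection{Foreword}
Naruse's formula~\cite{Nar} counts standard Young tableaux of a skew shape by a
sum of hook products, indexed by \emph{excited diagrams}. The main theorem of
Morales, Pak and Panova~\cite{MPP1} lifts it to a formula for the generating
function of \emph{semistandard Young tableaux} (SSYT). Their second
$q$-analogue does the same for \emph{reverse plane partitions} (RPP). The
statements are elementary, but the known proofs go through Schubert calculus,
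determinantal identities, or Greene's theorem for the Hillman--Grassl
correspondence.

In this paper we show that both formulas follow from one induction. Remove a
corner from the outer shape. The excited diagrams split into those which
contain this corner and those which do not. The tableaux split in the same way,
according to the sign of one integer computed from the diagonal through the
corner.

\subsection{Hook formulas for skew shapes}
Throughout, $\mu\subseteq\la$ are arbitrary partitions,
$h(i,j)=\la_i+\la'_j-i-j+1$ is the hook length in~$\la$, and $\ED(\la/\mu)$ is
the set of excited diagrams. All definitions are recalled below.

\begin{theorem}[{\cite[Thm.~1.4]{MPP1}}]\label{thm:ssyt}
We have:
\begin{equation}\label{eq:ssyt}
s_{\la/\mu}(1,q,q^2,\ldots)\,=\,\sum_{D\in\ED(\la/\mu)}\
\prod_{(i,j)\in\la\setminus D}\frac{q^{\la'_j-i}}{1-q^{h(i,j)}}\,.
\end{equation}
\end{theorem}

Let $N=|\la/\mu|$. The left side of~\eqref{eq:ssyt}, multiplied by
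$(1-q)\cdots(1-q^N)$, is a polynomial whose value at $q=1$ is the number
$f^{\la/\mu}$ of standard tableaux \cite[Prop.~7.19.11]{EC2}. Letting $q\to1$
therefore gives Naruse's formula
\[
f^{\la/\mu}\,=\,N!\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}\frac1{h(u)}\,.
\]
The second $q$-analogue is a sum over the set $\PD(\la/\mu)$ of
\emph{pleasant diagrams} (Definition~\ref{def:pleasant}).

\begin{theorem}[{\cite[Thm.~1.5]{MPP1}}]\label{thm:rpp}
We have:
\begin{equation}\label{eq:rpp}
\sum_{\pi\in\RPP(\la/\mu)}q^{|\pi|}\,=\,\sum_{S\in\PD(\la/\mu)}\
\prod_{u\in S}\frac{q^{h(u)}}{1-q^{h(u)}}\,.
\end{equation}
\end{theorem}

\subsection{Further extensions}
Our bijections keep track of the sum of the entries on every diagonal. Write
$c(i,j)=j-i$. For a filling $T$ and a set of cells $X$, let
$z^T=\prod_u z_{c(u)}^{T(u)}$ and $z^X=\prod_{u\in X}z_{c(u)}$. Let $H(u)$ be
the hook of $u$ in~$\la$, and let $L(u)$ be its \emph{leg}, the set of cells
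of $\la$ strictly below $u$ in the same column.

\begin{theorem}\label{thm:trace}
We have:
\begin{align*}
\sum_{T\in\SSYT(\la/\mu)}z^T\,&=\,\sum_{D\in\ED(\la/\mu)}\
\prod_{u\in\la\setminus D}\frac{z^{L(u)}}{1-z^{H(u)}}\,,\\
\sum_{\pi\in\RPP(\la/\mu)}z^\pi\,&=\,\sum_{S\in\PD(\la/\mu)}\
\prod_{u\in S}\frac{z^{H(u)}}{1-z^{H(u)}}\,.
\end{align*}
\end{theorem}

This contains the two trace formulas of~\cite{MPP1}, see
Remark~\ref{rem:trace}. The case $\mu=\varnothing$ goes back to
Gansner~\cite{Gan}. Naruse and Okada~\cite{NO} obtained a version of the second
identity for all $d$-complete posets, using equivariant $K$-theory.

\subsection{Comparison with other proofs}
The proof of Theorem~\ref{thm:ssyt} in~\cite{MPP1} combines the excited diagram
formula for equivariant Schubert classes~\cite{IN,Kre}, the expression of these
classes as factorial Schur functions, and the Jacobi--Trudi identity. The more
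elementary proof in~\cite{MPP2} first treats border strips. It then reaches
general shapes through the Lascoux--Pragacz determinant, the
Lindstr\"om--Gessel--Viennot lemma, and a description of excited diagrams by
nonintersecting paths. Morales, Panova and Park~\cite{MPPark} gave a bijective
proof for border strips; we know of no earlier bijective proof for all shapes.
The proof of Theorem~\ref{thm:rpp} in~\cite{MPP1} is bijective, and rests on
the analogue of Greene's theorem for the Hillman--Grassl correspondence.

For standard tableaux, there are further proofs by Konvalinka~\cite{Kon}, by
Grinberg, Korniichuk, Molokanov and Khomych~\cite{GKMK}, and by Panova and
Petrov~\cite{PP}. These fix $\la$ and add a cell to~$\mu$. That recursion is
easy for tableaux, and the work lies in verifying it for excited diagrams, by a
bumping algorithm, determinants, contour integrals or the Yang--Baxter equation.

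We remove a cell from $\la$ instead, and then both sides are easy. The model for
our argument is Pak's proof of the hook-length formula for straight
shapes~\cite{Pak}, presented in the language of \emph{toggles} by
Hopkins~\cite{Hop}. What we add is the use of a toggle which wraps around: the
last entry of the diagonal is reflected into the cell of $\mu$ preceding the
first entry. See $\S$\ref{ss:credit} for related constructions.

\subsection{Paper outline}
Section~\ref{sec:notation} fixes notation. The proof of Theorem~\ref{thm:ssyt}
consists of one lemma on excited diagrams (Section~\ref{sec:excited}) and one
lemma on tableaux (Section~\ref{sec:ssyt}). Section~\ref{sec:rpp} adapts the
argument to RPP and proves Theorems~\ref{thm:rpp} and~\ref{thm:trace}.
Section~\ref{sec:final} contains final remarks.

%----------------------------------------------------------------
\section{Notation and definitions}\label{sec:notation}
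%----------------------------------------------------------------

\subsection{Young diagrams and tableaux}
Let $\NN=\{0,1,2,\ldots\}$. We identify a partition $\la$ with its diagram
$\{(i,j): i\ge1,\ 1\le j\le\la_i\}$, drawn in matrix coordinates, and write
$\la'$ for the conjugate partition. A \emph{corner} of $\la$ is a cell of $\la$
whose right and lower neighbors are not in~$\la$. The cells $u\in\ZZ^2$ of
\emph{content} $c(u)=n$ form \emph{diagonal}~$n$.

An RPP of shape $\la/\mu$ is a filling of $\la\setminus\mu$ by elements of $\NN$
which weakly increases along rows and down columns. It is an SSYT if the
columns increase strictly. The sum of the entries of $T$ is denoted by~$|T|$, so
that
\[
s_{\la/\mu}(1,q,q^2,\ldots)\,=\,\sum_{T\in\SSYT(\la/\mu)}q^{|T|}.
\]

\subsection{Removing a corner}\label{ss:corner}
The following notation is used in every inductive step. Suppose $\la\ne\mu$, and
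let $p=(a,b)$ be the last cell in the lowest nonempty row of $\la/\mu$. It is a
corner of~$\la$. Put
\[
k=b-a,\qquad \la^-=\la\setminus\{p\}.
\]
Let $u_1,\ldots,u_\ell=p$ be the cells of $\la/\mu$ on diagonal $k$, from
northwest to southeast, and let $u_0=u_1-(1,1)$. A skew shape contains every
cell lying between two of its cells in the coordinatewise order. So $\la/\mu$
has no cell weakly northwest of~$u_0$, and since $p$ is a corner we get:

\begin{itemize}
\item[(C1)] The cells of $\la/\mu$ on diagonal $k-1$ are the left neighbors of
$u_2,\ldots,u_\ell$, and possibly that of~$u_1$. The cells on diagonal $k+1$ are
the upper neighbors of $u_2,\ldots,u_\ell$, and possibly that of~$u_1$.
\end{itemize}

We call $p$ \emph{matched} if $\mu$ has a corner on diagonal~$k$. Such a corner
can only be~$u_0$. The lower and right neighbors of $u_0$ are the left and upper
neighbors of~$u_1$, so:

\begin{itemize}
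\item[(C2)] The corner $p$ is matched if and only if the left and upper
neighbors of $u_1$ both lie in $\la/\mu$.
\end{itemize}

Put $\mu^-=\mu\setminus\{u_0\}$ if $p$ is matched, and $\mu^-=\mu$ otherwise.

%----------------------------------------------------------------
\section{Excited diagrams}\label{sec:excited}
%----------------------------------------------------------------

Place a particle on each cell of~$\mu$. An \emph{excited move} takes a particle
from $(i,j)$ to $(i+1,j+1)$, provided that $(i,j+1)$, $(i+1,j)$ and $(i+1,j+1)$
are unoccupied cells of~$\la$. The sets of occupied cells reachable by such
moves are the \emph{excited diagrams} of $\la/\mu$.

\begin{lemma}\label{lem:excited}
The diagrams in $\ED(\la/\mu)$ which avoid $p$ are exactly the diagrams in
$\ED(\la^-/\mu)$. If $p$ is not matched, there are no others. If $p$ is matched,
the others are exactly the sets $D'\cup\{p\}$ with $D'\in\ED(\la^-/\mu^-)$.
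\end{lemma}

\begin{proof}
Since $p$ is a corner, a move involves $p$ only if it takes a particle into~$p$,
and that particle never moves again. This proves the first claim.

Suppose a sequence of moves ends at a diagram $D$ and takes the particle from
$v\in\mu$ to~$p$. Suppose the right neighbor $v'$ of $v$ is in~$\mu$. The
particle from $v$ can never make more moves than the particle from~$v'$, as it
is blocked whenever the two have moved equally often. So the particle from $v'$
ends weakly southeast of $(a,b+1)$, which is outside~$\la$, a contradiction. In
the same way, the lower neighbor of $v$ is not in~$\mu$. Hence $v$ is a corner
of~$\mu$, so $p$ is matched and $v=u_0$. Now erase this particle. The moves of
the others remain legal, and none of them enters~$p$. Thus
$D\setminus\{p\}\in\ED(\la^-/\mu^-)$.

Conversely, let $p$ be matched. No other cell of $\mu$ lies weakly southeast
of~$u_0$, so we may first move the particle from $u_0$ all the way to~$p$. After
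that, every sequence of moves from $\mu^-$ inside $\la^-$ can be carried out.
\end{proof}

%----------------------------------------------------------------
\section{Bijective proof of Theorem~\ref{thm:ssyt}}\label{sec:ssyt}
%----------------------------------------------------------------

\subsection{Weights}
Hook lengths change when a corner is removed, so we replace them by a variable
$x_i$ for each row $i\ge1$ and a variable $y_j$ for each column $j\ge1$. Walk
along the border of~$\la$, extended along the two axes, from southwest to
northeast. Number the unit steps by consecutive integers, so that the step at
the end of row $i$ has number $\la_i-i+1$ and the step at the bottom of column
$j$ has number $j-\la'_j$. This arranges the variables in one sequence
$(t_n)_{n\in\ZZ}$, depending on~$\la$:
\[
t_{\la_i-i+1}=x_i,\qquad t_{j-\la'_j}=y_j.
\]
In particular, $(t_k,t_{k+1})=(y_b,x_a)$. The sequence for $\la^-$ is obtained by
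interchanging these two terms. For any filling $T$ of finitely many cells of
$\ZZ^2$ by integers, define
\[
w_\la(T)\,=\,\prod_u\, t_{c(u)+1}^{\,T(u)}\ t_{c(u)}^{-T(u)-1}.
\]

\subsection{The toggle}

\begin{lemma}\label{lem:toggle}
There is a bijection from $\SSYT(\la/\mu)$ onto the disjoint union of
$\SSYT(\la^-/\mu)\times\NN$ and, when $p$ is matched, $\SSYT(\la^-/\mu^-)$, such
that
\[
w_\la(T)=
\begin{cases}
w_{\la^-}(T')\,x_a^{\,g}\,y_b^{-g-1}&\text{if \ }T\mapsto(T',g)\in\SSYT(\la^-/\mu)\times\NN,\\
w_{\la^-}(T')&\text{if \ }T\mapsto T'\in\SSYT(\la^-/\mu^-).
\end{cases}
\]
\end{lemma}

\begin{proof}
The shapes involved agree off diagonal~$k$, and we shall not change the entries
there. Fix these entries, subject to the inequalities between adjacent ones. For
$1\le r\le\ell$, let $\alpha_r$ be the entry to the left of~$u_r$, and let
$\beta_r$ be one plus the entry above~$u_r$. By~(C1), only $\alpha_1$ and
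$\beta_1$ can refer to a missing cell; any that does is set to~$0$. For $\ell=2$
and $p$ matched, the picture is
\[
\begin{array}{ccc}
u_0&\beta_1-1&\\
\alpha_1&u_1&\beta_2-1\\
&\alpha_2&u_2
\end{array}
\]
Put $m_r=\min(\alpha_r,\beta_r)$ and $M_r=\max(\alpha_r,\beta_r)$. Note that
$m_1\ge0$, and by~(C2) we have $m_1=0$ when $p$ is not matched.

Integers $e_1,\ldots,e_\ell$ placed in $u_1,\ldots,u_\ell$ complete an SSYT of
shape $\la/\mu$ if and only if
\begin{equation}\label{eq:intervals}
M_r\le e_r<m_{r+1}\quad(1\le r<\ell),\qquad\qquad M_\ell\le e_\ell.
\end{equation}
For the shape $\la^-/\mu$, the entries in $u_1,\ldots,u_{\ell-1}$ range over the
same intervals $[M_r,m_{r+1})$. For the shape $\la^-/\mu^-$ with $p$ matched,
there is also an entry in~$u_0$, ranging over $[0,m_1)$. Define
\begin{equation}\label{eq:toggle}
e'_r=M_r+m_{r+1}-1-e_r\quad(1\le r<\ell),\qquad\qquad e'_0=M_\ell+m_1-1-e_\ell.
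\end{equation}
The first formula reflects each interval $[M_r,m_{r+1})$ onto itself. The second
maps the integers $e_\ell\ge M_\ell$ bijectively onto the integers $e'_0<m_1$.
These consist of all negative integers together with the interval $[0,m_1)$,
which is empty if $p$ is not matched.

Let $U$ be the filling with $e'_0,\ldots,e'_{\ell-1}$ in $u_0,\ldots,u_{\ell-1}$,
and with the fixed entries off diagonal~$k$. If $e'_0\ge0$, send $T$ to $T'=U$.
If $e'_0<0$, delete the cell $u_0$ from $U$ to get~$T'$, and send $T$ to
$(T',g)$ with $g=-1-e'_0$. By the previous paragraph, this is a bijection
between the stated sets.

It remains to compare weights. Let $\alpha,\beta,e,e'$ be the sums of the
$\alpha_r,\beta_r,e_r,e'_r$, respectively. Since $m_r+M_r=\alpha_r+\beta_r$,
adding the equations~\eqref{eq:toggle} gives
\[
e+e'\,=\,\alpha+\beta-\ell.
\]
The variables $x_a$ and $y_b$ come only from diagonals $k-1,k,k+1$, and
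diagonal $k$ contributes no other variables. So by~(C1),
\[
w_\la(T)=K\,y_b^{\,\alpha-e-\ell}\,x_a^{\,e-\beta},\qquad
w_{\la^-}(U)=K\,x_a^{\,\alpha-e'-\ell}\,y_b^{\,e'-\beta},
\]
with the same monomial $K$ in the other variables. Hence
$w_\la(T)=w_{\la^-}(U)$. Finally, if $e'_0<0$, the deleted cell $u_0$ contributes
to $w_{\la^-}(U)$ the factor $y_b^{\,e'_0}x_a^{-e'_0-1}=x_a^{\,g}\,y_b^{-g-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ssyt}}

\begin{theorem}\label{thm:bij}
There is a bijection $T\mapsto(D,A)$ from $\SSYT(\la/\mu)$ onto the set of pairs
with $D\in\ED(\la/\mu)$ and $A:\la\setminus D\to\NN$, such that
\begin{equation}\label{eq:weight}
w_\la(T)\,=\,\prod_{(i,j)\in\la\setminus D}x_i^{\,A(i,j)}\,y_j^{-A(i,j)-1}.
\end{equation}
\end{theorem}

\begin{proof}
Use induction on~$|\la|$. If $\la=\mu$, there is one empty tableau and one
excited diagram $D=\la$, and both sides of~\eqref{eq:weight} equal~$1$.
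Otherwise, apply Lemma~\ref{lem:toggle} to~$T$, and let $(D',A')$ correspond to
$T'$ by induction. If $T\mapsto(T',g)$, put $D=D'$ and extend $A'$ by $A(p)=g$.
If $T\mapsto T'$, put $D=D'\cup\{p\}$ and $A=A'$. By Lemma~\ref{lem:excited},
every pair $(D,A)$ arises exactly once. The weight identity of
Lemma~\ref{lem:toggle} gives~\eqref{eq:weight}.
\end{proof}

Now substitute $t_n=q^n$, that is, $x_i=q^{\la_i-i+1}$ and $y_j=q^{j-\la'_j}$.
Then $x_i/y_j=q^{h(i,j)}$, and comparing exponents in~\eqref{eq:weight} gives
\[
|T|-\sum_{u\in\la/\mu}c(u)\,=\,
\sum_{(i,j)\in\la\setminus D}\bigl(A(i,j)\,h(i,j)+\la'_j-j\bigr).
\]
Excited moves preserve contents, so
$\sum_{u\in\la/\mu}c(u)=\sum_{(i,j)\in\la\setminus D}(j-i)$. Therefore
\begin{equation}\label{eq:size}
|T|\,=\,\sum_{(i,j)\in\la\setminus D}\bigl(A(i,j)\,h(i,j)+\la'_j-i\bigr).
\end{equation}
Summing $q^{|T|}$ over all pairs $(D,A)$ yields~\eqref{eq:ssyt}. \qed

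\begin{example}
Let $\la/\mu=(3,3,3)/(1)$, and let $T$ be the first tableau below. For $p=(3,3)$
we have $(\alpha_1,\beta_1)=(3,2)$ and $(\alpha_2,\beta_2)=(7,7)$. Then
$e'_1=3+7-1-3=6$ and $e'_0=7+2-1-8=0$. Since $e'_0\ge0$, the cell $(1,1)$ gets
filled and $p$ goes into~$D$. The next corner $(3,2)$ is not matched, and gives
$e'_1=2$ and $g=0$.
\[
\ytableausetup{smalltableaux,centertableaux}
\ytableaushort{\none12,336,578}\ \ \to\ \
\ytableaushort{012,366,57}\ \ \to\ \
\ytableaushort{012,266,5}\ \ \to\ \cdots\qquad\quad
A\,=\,\ytableaushort{101,040,20{\bullet}}
\]
At the end we get the array $A$ shown, with $D=\{(3,3)\}$ marked by a dot.
Equation~\eqref{eq:size} reads $35=(1\cdot5+1\cdot3+4\cdot3+2\cdot3)+9$.
\end{example}

%----------------------------------------------------------------
\section{The toggle on skew RPP}\label{sec:rpp}
%----------------------------------------------------------------

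\subsection{Pleasant diagrams}
A \emph{descending chain} is a sequence of cells strictly increasing in both
coordinates. Let $d_n$ be the number of cells of $\la/\mu$ on diagonal~$n$. Let
$\square_n$ be the rectangle spanned by $(1,1)$ and the last cell of $\la$ on
diagonal~$n$; it is empty if this diagonal misses~$\la$.

\begin{definition}[{\cite[Def.~6.1]{MPP1}}]\label{def:pleasant}
A set $S\subseteq\la$ is a \emph{pleasant diagram} of $\la/\mu$ if, for
every~$n$, all descending chains in $S\cap\square_n$ have at most $d_n$ cells.
\end{definition}

\begin{lemma}\label{lem:pleasant}
Let $S\subseteq\la$. If $p\in S$, then $S\in\PD(\la/\mu)$ if and only if
$S\setminus\{p\}\in\PD(\la^-/\mu)$. If $p\notin S$, then $S\in\PD(\la/\mu)$ if and
only if $S\in\PD(\la^-/\mu^-)$.
\end{lemma}

\begin{proof}
The conditions for $n\ne k$ are the same for all three shapes and do not
involve~$p$, so assume that they hold. Let $\kappa(i,j)$ be the length of a
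longest descending chain in $S\cap([1,i]\times[1,j])$. Then
$\kappa(a,b-1)\le d_{k-1}$ and $\kappa(a-1,b)\le d_{k+1}$. The condition for
$n=k$ bounds $\kappa(a,b)$ when the outer shape is~$\la$, and bounds
$\kappa(a-1,b-1)$ when it is~$\la^-$.

If $p\in S$, then $\kappa(a,b)=\kappa(a-1,b-1)+1$. So the condition
$\kappa(a,b)\le\ell$ for $\la/\mu$ is equivalent to the condition
$\kappa(a-1,b-1)\le\ell-1$ for $\la^-/\mu$.

If $p\notin S$, both conditions hold automatically. Indeed, by~(C1),
\[
\kappa(a,b)=\max\bigl(\kappa(a,b-1),\kappa(a-1,b)\bigr)\le\ell.
\]
Also $\kappa(a-1,b-1)\le\min(d_{k-1},d_{k+1})$. By (C1) and~(C2), this minimum is
$\ell$ if $p$ is matched and $\ell-1$ otherwise, which is the number of cells of
$\la^-/\mu^-$ on diagonal~$k$.
\end{proof}

The other description of pleasant diagrams in~\cite{MPP1} follows as well.

\begin{corollary}[{\cite[Thm.~6.10]{MPP1}}]
A subset of $\la$ is pleasant if and only if it is disjoint from some diagram in
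$\ED(\la/\mu)$.
\end{corollary}

\begin{proof}
For $\la=\mu$, both families consist of the empty set alone. Every diagram in
$\ED(\la^-/\mu)$ contains one in $\ED(\la^-/\mu^-)$: if $p$ is matched, erase the
particle starting at~$u_0$. Hence, by Lemma~\ref{lem:excited}, the second family
also obeys the recursion in Lemma~\ref{lem:pleasant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rpp}}
For RPP we use the weight
$\widetilde w_\la(\pi)=\prod_u\bigl(t_{c(u)+1}/t_{c(u)}\bigr)^{\pi(u)}$.

\begin{theorem}\label{thm:bij-rpp}
There is a bijection $\pi\mapsto A$ from $\RPP(\la/\mu)$ onto the set of arrays
$A:\la\to\NN$ whose support is in $\PD(\la/\mu)$, such that
\begin{equation}\label{eq:weight-rpp}
\widetilde w_\la(\pi)\,=\,\prod_{(i,j)\in\la}(x_i/y_j)^{A(i,j)}.
\end{equation}
\end{theorem}

\begin{proof}
Use induction on~$|\la|$. If $\la=\mu$, the empty RPP corresponds to the zero
array. Otherwise, keep the notation of the proof of Lemma~\ref{lem:toggle},
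except that $\beta_r$ is now the entry above $u_r$ itself (and still $0$ for a
missing cell). The intervals become $[M_r,m_{r+1}]$ and $[0,m_1]$, and we
replace~\eqref{eq:toggle} by
\[
e'_r=M_r+m_{r+1}-e_r\quad(1\le r<\ell),\qquad\qquad e'_0=M_\ell+m_1-e_\ell.
\]
Then $e'_0$ ranges over all integers $\le m_1$, and $e+e'=\alpha+\beta$.
Consequently,
\[
\widetilde w_\la(\pi)\,=\,K\,y_b^{\,\alpha-e}\,x_a^{\,e-\beta}
\,=\,K\,x_a^{\,\alpha-e'}\,y_b^{\,e'-\beta}\,=\,\widetilde w_{\la^-}(U).
\]
If $e'_0<0$, set $A(p)=-e'_0$ and delete the cell~$u_0$, whose weight is
$(x_a/y_b)^{A(p)}$. This leaves an RPP of shape $\la^-/\mu$. If $e'_0\ge0$, set
$A(p)=0$. When $p$ is matched, $U$ is an RPP of shape $\la^-/\mu^-$. When it is
not, we have $e'_0=m_1=0$, and deleting $u_0$ leaves an RPP of shape
$\la^-/\mu^-=\la^-/\mu$ with the same weight. We obtain a bijection
\[
\RPP(\la/\mu)\ \longrightarrow\
\bigl(\RPP(\la^-/\mu)\times\{1,2,\ldots\}\bigr)\,\sqcup\,
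\bigl(\RPP(\la^-/\mu^-)\times\{0\}\bigr),
\]
whose second coordinate is $A(p)$. Define $A$ on $\la^-$ by induction. By
Lemma~\ref{lem:pleasant}, every array with pleasant support arises exactly once,
and no other array arises.
\end{proof}

Substituting $t_n=q^n$ in~\eqref{eq:weight-rpp} gives
$|\pi|=\sum_u A(u)\,h(u)$. Grouping the arrays by their support
yields~\eqref{eq:rpp}. \qed

\subsection{Proof of Theorem~\ref{thm:trace}}
Substitute for the $t_n$ monomials satisfying $t_{n+1}/t_n=z_n$. For
$u=(i,j)\in\la$, the contents in $H(u)$ run from $j-\la'_j$ to $\la_i-i$, and
those in $L(u)$ run from $j-\la'_j$ to $j-i-1$. Hence $x_i/y_j=z^{H(u)}$ and
$t_{c(u)}/y_j=z^{L(u)}$. Multiply~\eqref{eq:weight} by
$\prod_{u\in\la/\mu}t_{c(u)}=\prod_{u\in\la\setminus D}t_{c(u)}$. Together
with~\eqref{eq:weight-rpp}, this gives
\[
z^T=\prod_{u\in\la\setminus D}z^{L(u)}\bigl(z^{H(u)}\bigr)^{A(u)},\qquad\quad
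z^\pi=\prod_{u\in\la}\bigl(z^{H(u)}\bigr)^{A(u)}.
\]
Summing over the arrays gives both identities. \qed

\begin{remark}\label{rem:trace}
Set $z_0=\tau q$ and $z_n=q$ for $n\ne0$, and let $\delta$ be the side of the
Durfee square of~$\la$. The hook $H(i,j)$ meets diagonal $0$ exactly when
$i,j\le\delta$. So Theorem~\ref{thm:trace} gives \cite[Thm.~1.7]{MPP1}. It also
gives \cite[Thm.~1.8]{MPP1}, with the power of $\tau$ in the numerator written as
\[
\gamma(D)\,=\,\#\{(i,j)\in\la\setminus D:\ i<j\le\delta\}.
\]
In~\cite{MPP1} this power is the number of ones in the Durfee square of a certain
$0$-$1$ array~$A_D$. For $D=\mu$ these ones are at the cells $(i+r,\mu_i+r)$ with
$i,r\ge1$, and the move $(i,j)\to(i+1,j+1)$ shifts a one from $(i+1,j+1)$ to
$(i+1,j)$. The two statistics agree. For $D=\mu$, both equal
$\sum_{i\ge1}\max\bigl(0,\delta-\max(i,\mu_i)\bigr)$. A move increases both by
$1$ if $i<j=\delta$, and changes neither otherwise.
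\end{remark}

%----------------------------------------------------------------
\section{Final remarks}\label{sec:final}
%----------------------------------------------------------------

\subsection{}\label{ss:credit}
Reflecting an entry in the interval allowed by its neighbors is the operation
behind the Bender--Knuth involutions~\cite{BK}. For $\mu=\varnothing$ no corner
is matched, and the bijection in Theorem~\ref{thm:bij-rpp} is Pak's
map~\cite{Pak}, which is a form of the RSK correspondence~\cite{Hop}. Local rules
which wrap around in a similar way to~\eqref{eq:toggle} are used for cylindric
tableaux, see Dobner~\cite{Dob} and the references there. In our setting the
length of the cycle varies from corner to corner, and is dictated by~$\mu$.

Lemma~\ref{lem:excited} should also be regarded as known. Excited diagrams encode
the reduced subwords in Billey's formula~\cite{Bil,IN}, and the lemma sorts these
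subwords by whether they use the last letter. We included a direct proof so that
nothing from that theory is needed.

\subsection{}
Our bijections differ from the Hillman--Grassl correspondence, already for RPP of
shape $(2,2)$. In particular, we do not reprove the description in
\cite[Thm.~7.7]{MPP1} of the image of $\SSYT(\la/\mu)$ under that correspondence.
The algebraic input to that result is Theorem~\ref{thm:ssyt}, which can now be
supplied by Theorem~\ref{thm:bij}.

\subsection{}
The induction depends only on how a diagonal meets its two neighbors, and on the
corner recursion for excited diagrams. It would be interesting to know whether
the same method gives the skew hook formulas of~\cite{NO} for shifted shapes and
other $d$-complete posets.

\end{document}
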